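# Completeness of the conserved quantities of the lattice potential KdV equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The lattice potential Korteweg-de Vries equation has an infinite sequence of convergent conserved quantities, obtained by Lou, Shi and Zhang from a discrete Riccati equation. We prove that this sequence, together with the densities $w$ and $w^3$, where $w=\widetilde u-u$, is complete. This holds among all quasi-local densities, which may depend on infinitely many sites provided that their first two derivatives are summable. Densities with rapidly decaying tails are classified exactly, by three constants and one smooth function of the Lax operator. Exponential tails correspond to analytic functions, and finite range to polynomials. The proof embeds any finite piece of a state in a solitonless state on another background and lets that state disperse.

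## 1 Introduction

Once infinitely many conservation laws of an integrable equation are known, one asks whether there are any others. For polynomial densities of the KdV equation this was settled in [1]. For the quadrilateral equations of Adler, Bobenko and Suris [2], the three-point and five-point laws were computed in [3,4]. Infinite families come from the Gardner method, recursion operators, master symmetries and Lax pairs [5–8], and their members have been shown to be distinct [5,8,9]. These works either construct laws or classify them on a fixed small stencil. They do not exclude further laws, in particular laws whose densities have infinite tails.

Why should tails be allowed? In the XXZ spin chain they carry conserved quantities that the local ones miss [10]. For the Toda lattice, Spohn [11, Sec. 2.2] conjectured completeness of the local laws and remarked that additional quasi-local ones seem difficult to exclude.

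We study this question for the lattice potential KdV (lpKdV) equation
$$(\widehat{\widetilde u}-u)(\widetilde u-\widehat u)=p^2-q^2, \tag{1.1}$$
where a tilde and a hat denote the shifts in $n$ and $m$. Put $w=\widetilde u-u$ and $s=w+\widetilde w$. On the background $u=pn+qm$, Lou, Shi and Zhang [12] obtained densities $F_0,F_1,\dots$ that vanish at infinity and have convergent conserved sums. Tails appear here naturally. For example, the conserved density $\ln(\widehat{\widetilde u}-u)$ of [5] is the logarithm of an infinite continued fraction when it is written on one row of the lattice.

In this paper we determine all conserved densities that depend quasi-locally on $w$. Up to total differences the results are as follows.

1. Every such density is a uniform limit of linear combinations of $1,w,w^3,F_0,F_1,\dots$ (Proposition 4).
2. If its tails decay faster than any power, it equals
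$$\alpha_1w_0+\alpha_3w_0^3+\alpha_0\ln s_0+[f(L^2)]_{00}, \tag{1.2}$$
where $L$ is the Lax operator, $f$ is smooth, and $f$ and the $\alpha_i$ are unique. Exponential tails correspond to analytic $f$, and finite range to polynomial $f$ (Proposition 5).
3. Coefficients periodic in $n$ and $m$ add only $(-1)^{n+m}w^2$ (Proposition 6).

No flux is assumed to exist, and the states may be large and contain solitons. The new content is that nothing else is conserved; we do not claim the individual densities as new. The idea that the quadratic part of an integral of motion controls the rest is due to Zakharov and Schulman [13], who worked with power series. Our densities are only twice differentiable, and even the smooth ones are not determined by their Taylor series at the background. We therefore vary the background and use the actual long-time behaviour, which we obtain from a Hankel operator formula of the kind used by Volberg and Yuditskii [14].

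Sec. 2 sets up the evolution and the classes of densities. Sec. 3 proves the three results, and Sec. 4 contains conclusions. Two computations with Chebyshev polynomials are placed in the appendices.

## 2 Preliminary

Let $p,q>0$, $\delta=p^2-q^2\ne0$ and $\beta_0=\sqrt{\max(\delta,0)}$, so that $\beta_0<p$. We write $(Ew)_n=w_{n+1}$ and $EF=F\circ E$. A number also denotes the corresponding constant sequence.

### 2.1 States and the time step

The spectral problem of (1.1) is [15]
$$g_{n+2}-s_ng_{n+1}+\tau g_n=0,\qquad s_n=w_n+w_{n+1}. \tag{2.1}$$
For $s_n>0$ let $L$ be the symmetric tridiagonal matrix on $\ell^2(\mathbb Z)$ with zero diagonal and $L_{n,n+1}=(s_ns_{n+1})^{-1/2}$. For $\beta>\beta_0$ define the *box*
$$B(\beta,R)=\{w:\ \|w\|_\infty\le R,\ s_n>0,\ \|L\|\le1/\beta\}.$$
The space of *states* $\Omega$ is the union of all boxes. If $q>p$, it consists of all bounded real $w$ with $\inf s_n>0$; positivity of $s$ is also assumed in [15]. If $q<p$, there is the additional condition $\|L\|<\delta^{-1/2}$. For decaying data this says that all soliton parameters are smaller than $q$.

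Since $L$ is unitarily equivalent to $-L$, the bound $\|L\|\le1/\beta$ is equivalent to
$$\sum s_nf_n^2\ge2\beta\sum f_nf_{n+1}\quad\text{for all finitely supported real }f. \tag{2.2}$$
It implies $s_n\ge\beta^2/2R$. Thus boxes are convex, shift invariant and compact in the product topology. Each box has an $\ell^\infty$-neighbourhood inside a larger box.

Let $L^{(n)}$ be the compression of $L$ to $\{n,n+1,\dots\}$. For $w\in B(\beta,R)$ and $\tau<\beta^2$ define $y_n(\tau)>0$ by
$$\frac{s_n}{y_n(\tau)}=\big[(1-\tau (L^{(n)})^2)^{-1}\big]_{nn}=\big[(1-\sqrt\tau L^{(n)})^{-1}\big]_{nn}. \tag{2.3}$$
The Schur complement formula gives $s_n=y_n(\tau)+\tau/y_{n+1}(\tau)$, and $y_n(\tau)$ decreases in $\tau$. Letting $\tau\uparrow\beta^2$ we obtain a solution of
$$s_n=\eta_n+\beta^2/\eta_{n+1},\qquad \eta_n>0. \tag{2.4}$$
Every solution of (2.4) satisfies $\beta^2/2R\le\eta_n\le2R$. Conversely, (2.4) implies (2.2), because $2\beta f_nf_{n+1}\le\beta^2f_n^2/\eta_{n+1}+\eta_{n+1}f_{n+1}^2$.

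Put $y_n=y_n(\delta)$ and $d_n=\delta/y_n$, and define the next row by $\widehat u_{n+1}=u_n+y_n$. Then $u_{n+1}-\widehat u_n=d_n$, so (1.1) holds, and
$$\widehat w=Tw:=y+d-w,\qquad s_n=y_n+d_{n+1},\qquad \widehat s_n=y_{n+1}+d_n. \tag{2.5}$$
The map $T$ commutes with $E$. It fixes each constant $\beta>\beta_0$, for which $y=\beta+\sqrt{\beta^2-\delta}$. If $w_n\to p$ as $n\to+\infty$, then $y_n\to p+q$ by the continuity proved in Appendix A. No other solution of $s_n=y_n+\delta/y_{n+1}$ has this limit, since the backward recursion contracts near $p+q$. So $T$ is the evolution considered in [12,15]. For a related construction with non-decaying data see [16].

If $g$ solves (2.1), put
$$\widehat g_n=g_{n+1}-d_ng_n. \tag{2.6}$$
Then $\widehat g_{n+1}=y_n\widehat g_n+(\delta-\tau)g_n$, and eliminating $g$ shows that $\widehat g$ solves (2.1) with $\widehat s$. Take $\tau=\beta^2$ and $g>0$ with $g_{n+1}/g_n=\beta^2/\eta_n$, where $\eta$ is the limit above. Since $\eta_n\le y_n$ and $\delta<\beta^2$, we have $\widehat g>0$, and $\beta^2\widehat g_n/\widehat g_{n+1}$ solves (2.4) for $\widehat s$. Hence $T$ maps $B(\beta,R)$ into some $B(\beta,R')$.

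We shall also *splice* states. Let $w,w'\in B(\beta,R)$ have solutions $\eta,\eta'$ of (2.4). Use $(w,\eta)$ for $n<k$ and $(w',\eta')$ for $n>k$. At the site $k$ take $\eta_k=t$ and $w_k=\eta_{k-1}+\beta^2/t-w_{k-1}$, where $t$ is the positive root of
$$t-\beta^2/t=\eta_{k-1}-w_{k-1}+w'_{k+1}-\beta^2/\eta'_{k+1}.$$
Then (2.4) holds everywhere. The new state lies in $B(\beta,R')$, with $R'$ depending only on $\beta$ and $R$. Splices at non-adjacent sites do not interfere. Consequently every state is a pointwise limit, within one box, of periodic states, and also of finitely supported perturbations of $p$.

### 2.2 Densities

Write $\partial_i=\partial/\partial w_i$. A function $F:\Omega\to\mathbb R$ is of class $\mathcal Q^1$ if, on each box $B$, it and all $\partial_iF$ are continuous in the product topology and $\sum_i\sup_B|\partial_iF|<\infty$. It is *quasi-local* if the second derivatives are also continuous and
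$$\sum_{i,j}\sup_B|\partial_i\partial_jF|<\infty .$$
A quasi-local $F$ is *rapid*, or *exponential*, if on each box these suprema decay faster than every power of the indices, or exponentially. It has *range $l$* if it depends only on $l+1$ consecutive variables.

For $F\in\mathcal Q^1$,
$$F(w')-F(w)=\int_0^1\sum_i(w_i'-w_i)\,\partial_iF\big(w+t(w'-w)\big)\,dt. \tag{2.7}$$
For small $\|w'-w\|_\infty$ this follows by truncating $w'-w$ to finitely many sites, and in general by subdividing the segment. Appendix A shows that $(Tw)_0$ is exponential. Hence $F\circ T\in\mathcal Q^1$, and $T$ preserves the condition $w-\beta\in\ell^1$. Under this condition the sum
$$\Phi_F^\beta(w)=\sum_n\big[F(E^nw)-F(\beta)\big]$$
converges absolutely. We call $F$ *conserved* if $\Phi^p_F(Tw)=\Phi_F^p(w)$ for all states with $w-p$ finitely supported.

For periodic $w$ let $\langle F\rangle$ be the mean of $F(E^nw)$ over a period. Let $\mathcal EF=\sum_jE^{-j}\partial_jF$ be the discrete Euler operator (cf. [17]). It is continuous on boxes.

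**Proposition 1.** *For $G\in\mathcal Q^1$ with $G(p)=0$ the following are equivalent:*

(a) *$\Phi_G^p=0$ on all states with $w-p$ finitely supported;*

(b) *$\langle G\rangle=0$ on all periodic states;*

(c) *$\mathcal EG=0$ on $\Omega$;*

(d) *$\sum_n[G(E^nw')-G(E^nw)]=0$ for all states with $w'-w\in\ell^1$.*

*Proof.* Summing (2.7) over shifts gives
$$\sum_n[G(E^nw')-G(E^nw)]=\int_0^1\sum_k(w'_k-w_k)\,\mathcal EG\big(E^k(w+t(w'-w))\big)\,dt .$$
For periodic states the same formula holds with both sums taken over a period. So (c) implies (b) and (d), and (d) implies (a). By the same formula, (a) or (b) makes $\mathcal EG$ vanish on the states concerned. Splicing and continuity then give (c). ∎

We call such a $G$ *null*. If moreover $\sum_j|j|\sup_B|\partial_jG|<\infty$ on each box, then $G$ is a total difference. Indeed, put
$$\Gamma_j(w)=(w_0-p)\int_0^1\partial_jG\big(p+tE^{-j}(w-p)\big)\,dt .$$
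Then $G=\sum_jE^j\Gamma_j$ by (2.7), and $\sum_j\Gamma_j=0$ by (c). Therefore
$$G=\sum_j(E^j-1)\Gamma_j=(E-1)K, \tag{2.8}$$
with $K$ continuous on boxes.

A density $F$ is conserved exactly when $F\circ T-F$ is null. This is equivalent to conservation of $\langle F\rangle$ on periodic states. By (d), it implies that *$\Phi_F^\beta$ is conserved for every $\beta>\beta_0$ and all states with $w-\beta\in\ell^1$*. This allows us to leave the background $p$.

## 3 Completeness of the conserved quantities

### 3.1 General scheme

Fix $\beta>\beta_0$ and write $v=w-\beta$ and $S_j(v)=\sum_nv_nv_{n+j}$. For a quasi-local $F$ put
$$c_*=\sum_i\partial_iF(\beta),\qquad c_0=\tfrac12\sum_i\partial_i^2F(\beta),\qquad c_j=\sum_i\partial_i\partial_{i+j}F(\beta)\quad(j\ge1). \tag{3.1}$$
Then $\sum|c_j|<\infty$. For $v\in\ell^1$, Taylor's formula gives
$$\Phi_F^\beta(w)=c_*\sum_nv_n+\sum_{j\ge0}c_jS_j(v)+o(1)\,\|v\|_2^2\qquad(\|v\|_\infty\to0). \tag{3.2}$$
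Indeed, the factor $o(1)$ is bounded by
$$\tfrac12\sum_{i,j}\ \sup_{\|v'\|_\infty\le\|v\|_\infty}|\partial_i\partial_jF(\beta+v')-\partial_i\partial_jF(\beta)|,$$
which tends to zero by dominated convergence.

So if a solution disperses, a conserved quantity evaluated on it depends only on the numbers (3.1). Call a state *$\beta$-resonant* if $w-\beta$ is finitely supported and (2.4) has a solution with $\eta-\beta$ finitely supported. We shall see that such states disperse.

There are also enough of them. Given $w\in B(\beta,R)$, splice it at the sites $0$ and $N+1$ with the constant pair $(\beta,\beta)$. This gives a $\beta$-resonant state $w^N$ that agrees with $w$ on $[1,N]$ and lies in a box $B'$ independent of $w$ and $N$. For $G\in\mathcal Q^1$ with $G(\beta)=0$, (2.7) yields
$$\Big|\Phi_G^\beta(w^N)-\sum_{n=1}^NG(E^nw)\Big|\le C\sum_j\min(|j|+1,N)\sup_{B'}|\partial_jG|=o(N), \tag{3.3}$$
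uniformly in $w\in B(\beta,R)$.

### 3.2 Riccati equation and change of background

Put
$$x_n=\frac{s_{n-1}}{2\beta},\qquad \tau=\frac{4\beta^2\lambda}{(1+\lambda)^2},\qquad \kappa=\frac{1-\lambda}{1+\lambda}.$$
The Riccati equation
$$\omega_n=(1+\lambda)x_n-\lambda/\omega_{n-1} \tag{3.4}$$
has a unique formal solution $\omega_n=x_n+O(\lambda)$. Define $F_j^\beta$ by $\ln\omega_0=\sum_{j\ge0}F_j^\beta\lambda^j$. The density $F_j^\beta$ has range $j+1$, and $F_j=F_j^p$ are the densities of [12].

The series $\theta_n=2\beta\omega_n/(1+\lambda)$ solves $\theta_n=s_{n-1}-\tau/\theta_{n-1}$, which does not contain $\beta$. So the span of $1,F_0^\beta,\dots,F_j^\beta$ is independent of $\beta$. With $\theta_n=g_{n+1}/g_n$, (2.6) gives the usual generating law (cf. [5,8])
$$\ln\widehat\theta-\ln\theta=(E-1)\ln(\theta-d).$$
Here $\theta_n-d_n=y_{n-1}+O(\tau)$ is invertible. Thus every $F_j^\beta$ is conserved.

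Next let $\phi=\widehat u-u$. Then $w=\phi+d$, $\widehat w=\widetilde\phi+d$ and $d(\widetilde\phi+\phi+d)=\delta$. Expanding, we recover three elementary laws (cf. [4]):
$$\widehat w-w=(E-1)\phi,\qquad \widehat w^3-w^3=(E-1)(\phi^3+3\delta\phi),\qquad \widehat w^2+w^2=(E+1)(\phi^2+\delta). \tag{3.5}$$

We now compute quadratic parts. Let $v$ be finitely supported, $\sigma_n=(v_{n-1}+v_n)/2\beta$ and $\omega=1+\nu$. Equation (3.4) reads
$$\nu_n=(1+\lambda)\sigma_n+\lambda\nu_{n-1}-\lambda\nu_{n-1}^2+O(v^3).$$
To first order, $\nu_n=(1+\lambda)\sum_{k\ge0}\lambda^k\sigma_{n-k}$. Summing over $n$, we find, coefficientwise in $\lambda$ and up to $O(v^3)$,
$$\sum\ln\omega_n=\frac1\kappa\sum\sigma_n-\frac1{2\kappa}\sum\nu_n^2,$$
$$\sum\nu_n^2=\frac1\kappa\sum_{n,k}\lambda^{|n-k|}\sigma_n\sigma_k=\frac{1}{\kappa\tau}\Big(S_0+2\sum_{j\ge1}S_j\lambda^j-\kappa S_0\Big).$$
To solve these relations for the $S_j$, define $I_0=v_0^2(v_0+3\beta)/3\beta$, which is a combination of $1,w_0,w_0^3$, and
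$$I_0+2\sum_{j\ge1}I_j\lambda^j=\kappa I_0+2\tau\kappa\Big(\frac{v_0}{\beta}-\kappa\ln\omega_0\Big). \tag{3.6}$$
The poles at $\lambda=-1$ in (3.6) have order at most four. We have proved the following.

**Proposition 2.** *For $j\ge1$, $I_j$ is a linear combination of $1,w_0,w_0^3,F_0^\beta,\dots,F_{j-1}^\beta$ with coefficients $O(j^3)$. For $j\ge0$, $I_j$ is conserved, $I_j(\beta)=0$ and $\Phi^\beta_{I_j}=S_j(v)+O(v^3)$.*

### 3.3 Decay of resonant states

Let $w$ be $\beta$-resonant. The substitutions $g_n=\big(\frac{2\beta\lambda}{1+\lambda}\big)^n\chi_n$ and $g_n=\big(\frac{2\beta}{1+\lambda}\big)^n\mu_n$ turn (2.1) into
$$\lambda\chi_{n+1}+\chi_{n-1}=(1+\lambda)x_n\chi_n,\qquad \mu_{n+1}+\lambda\mu_{n-1}=(1+\lambda)x_n\mu_n. \tag{3.7}$$
For any two solutions, $W(\chi,\mu)=\chi_n\mu_{n+1}-\lambda\chi_{n+1}\mu_n$ is independent of $n$. Take the Jost solutions, with $\chi_n=1$ for $n\gg0$ and $\mu_n=1$ for $n\ll0$. They are real polynomials in $\lambda$.

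For $n\gg0$ we have $\mu_n=a+b\lambda^n$, where
$$(1-\lambda)a=\mu_{n+1}-\lambda\mu_n,\qquad(\lambda-1)\lambda^nb=\mu_{n+1}-\mu_n .$$
At $\lambda=1$ we have $\mu_n=\prod_{k<n}\beta/\eta_k$, which is eventually constant, so both right sides vanish there. Hence $a$ is a polynomial and $b$ is a Laurent polynomial.

On $|\lambda|=1$, the sequences $\overline{\chi_n}$ and $\lambda^n\chi_n$ solve the second equation in (3.7), so $\mu_n=a\overline{\chi_n}+b\lambda^n\chi_n$. Evaluating $W(\overline\mu,\mu)$ at both ends gives $|a|^2-|b|^2=1$.

Also $a(0)=\prod x_n>0$. If $a(\zeta^2)=0$ with $0<|\zeta|<1$, then $\sqrt{s_n}\,\zeta^{-n}\mu_{n+1}$ is an $\ell^2$ eigenvector of $L$ with eigenvalue $(\zeta+\zeta^{-1})/2\beta\notin[-1/\beta,1/\beta]$. This contradicts (2.4). So $a$ has no zeros in the closed unit disc, and $r=b/a$ satisfies $\max_{|\lambda|=1}|r|<1$.

For the time evolution put
$$\gamma=\sqrt{\beta^2-\delta},\qquad \rho=\frac{\beta-\gamma}{\beta+\gamma},\qquad\Lambda(\lambda)=\frac{\lambda-\rho}{1-\rho\lambda},$$
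and note that $0<|\rho|<1$. By (2.6), the functions
$$\widehat\chi_n=\frac{2\beta\lambda\chi_{n+1}-(1+\lambda)d_n\chi_n}{(\beta+\gamma)(\lambda-\rho)},\qquad \widehat\mu_n=\frac{2\beta\mu_{n+1}-(1+\lambda)d_n\mu_n}{(\beta+\gamma)(1-\rho\lambda)}$$
solve (3.7) for $Tw$. For $n\gg0$ we have $d_n=\beta-\gamma$, $\widehat w_n=\beta$ and $\widehat\chi_n=1$. So every $\widehat\chi_n$ is again a polynomial, while $\widehat\mu_n$ is holomorphic near the closed disc. Iterating, we obtain at time $m$
$$\mu_n/a=\overline{\chi_n}+rU\chi_n,\qquad U=\lambda^n\Lambda^m,\qquad|\lambda|=1. \tag{3.8}$$
For $n\gg0$ this gives $W(\chi,\mu)=(1-\lambda)a$ on the circle, hence in the disc. At $\lambda=0$ it says $\mu_n(0)/a(0)=1/\chi_{n-1}(0)$.

Let $\Pi_+$ and $\Pi_-$ be the projections onto the non-negative and the non-positive Fourier modes. On the Hardy space $H^2$ define the real-linear Hankel operator $\mathcal Hh=\Pi_+\overline{rUh}$. Its norm is at most $\max|r|<1$. Conjugating (3.8) and projecting gives $(1+\mathcal H)\chi_n=1/\chi_{n-1}(0)$. Since $\chi_{n-1}(0)=x_n\chi_n(0)$, we get
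$$Z_{n,m}:=\big((1+\mathcal H)^{-1}1\big)(0)=\chi_{n-1}(0)\chi_n(0),\qquad x_nx_{n+1}=\frac{Z_{n,m}}{Z_{n+1,m}}. \tag{3.9}$$

Now let $m\to\infty$ along a sequence with $n/m\to V\in[-\infty,\infty]$. Write $\lambda=e^{i\vartheta}$ and $\Lambda=e^{i\Theta}$. The function $\Theta'=(1-\rho^2)/|1-\rho\lambda|^2$ takes each value at most twice.

Suppose that $h$ is smooth with compact support in $\{V+\Theta'>0\}$. In the integral for the coefficient of $\lambda^{-l}$ in $Uh$, with $l\ge0$, the phase has first derivative at least $\varepsilon m+l$ for large $m$, and second derivative $O(m)$. One integration by parts bounds this coefficient by $C/(m+l)$. Thus $\|\Pi_-Uh\|_2\to0$. In the same way $\|\Pi_+Uh\|_2\to0$ if $h$ is supported in $\{V+\Theta'<0\}$. Such functions span a dense subspace of $L^2$. Therefore $\int Uh\,d\vartheta\to0$ for every $h\in L^2$, and $\overline U\Pi_-U\to\mathbf 1_{\{V+\Theta'<0\}}$ strongly. It follows that
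$$\mathcal H^2=\Pi_+\overline r\,\overline U\Pi_-U\,r\ \longrightarrow\ A:=\Pi_+|r|^2\mathbf 1_{\{V+\Theta'<0\}}$$
strongly on $H^2$, where $0\le A\le\max|r|^2<1$.

By the Neumann series, $h_m=(1-\mathcal H^2)^{-1}1$ converges in norm to $h=(1-A)^{-1}1$. Also $(\mathcal Hh_m)(0)$ is the conjugate of the mean of $rUh_m$, so it tends to zero. Since $(1+\mathcal H)^{-1}1=h_m-\mathcal Hh_m$, we conclude that $Z_{n,m}\to h(0)\ge1$. The limit depends only on $V$, so $Z_{n+1,m}$ has the same limit. Every sequence $(n,m)$ with $m\to\infty$ has a subsequence of the kind considered, and (3.9) gives
$$\sup_n|\ln x_n+\ln x_{n+1}|\to0\qquad(m\to\infty). \tag{3.10}$$

The sum $\sum_n(x_n-1-\ln x_n)$ is conserved and has non-negative terms. Suppose that $|\ln x_n|\ge\varepsilon$ at some site for arbitrarily large $m$. By (3.10), $|\ln x_n|\ge\varepsilon/2$ would then hold on arbitrarily long intervals, and the sum would be unbounded. Hence $\sup_n|x_n-1|\to0$, that is, $\sup_n|v_n+v_{n+1}|\to0$.

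Finally, factoring $v_n^3+v_{n+1}^3$ shows that
$$\Big|\sum v_n^3\Big|\le\tfrac32\sup_n|v_n+v_{n+1}|\,\|v\|_2^2 .$$
The quantity $\Phi^\beta_{I_0}=\|v\|_2^2+\sum v_n^3/3\beta$ is conserved, so $\|v\|_2^2$ converges to it. The argument of the previous paragraph, applied to $v$ and $\sum v_n^2$, then gives $\|v\|_\infty\to0$. We have proved the following.

**Proposition 3.** *If $w$ is $\beta$-resonant and $v^{(m)}=T^mw-\beta$, then $\|v^{(m)}\|_\infty\to0$ and $\|v^{(m)}\|_2^2\to\Phi^\beta_{I_0}(w)$ as $m\to\infty$.*

### 3.4 All quasi-local conserved quantities

Let $F$ be quasi-local and conserved, and let $w$ be $\beta$-resonant. Evaluate (3.2) at $T^mw$ and let $m\to\infty$. For the density $I_j$, Propositions 2 and 3 give
$$\Phi^\beta_{I_j}(w)=\lim_{m\to\infty}S_j(v^{(m)}),\qquad\text{hence}\qquad|\Phi^\beta_{I_j}(w)|\le\Phi^\beta_{I_0}(w).$$
For $F$ itself, conservation of $\sum v_n$ and dominated convergence in $j$ give
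$$\Phi_F^\beta(w)=c_*\sum_nv_n+\sum_{j\ge0}c_j\Phi^\beta_{I_j}(w).$$
Put
$$G_l=F-F(\beta)-c_*v_0-\sum_{j\le l}c_jI_j,\qquad\varepsilon_l=\sum_{j>l}|c_j| .$$
Then $|\Phi^\beta_{G_l}|\le\varepsilon_l\Phi^\beta_{I_0}$ on resonant states. Apply this to $w^N$, where $w\in B=B(\beta,R)$ is now arbitrary, and use (3.3). We obtain
$$\limsup_{N\to\infty}\ \sup_B\Big|\frac1N\sum_{n=1}^NE^nG_l\Big|\le\varepsilon_l\sup_B|I_0|. \tag{3.11}$$
For periodic $w\in B$ the same argument gives $|\langle G_l\rangle|\le\varepsilon_l\langle I_0\rangle$ and $|\langle I_j\rangle|\le\langle I_0\rangle$. This leads to the main result.

**Proposition 4.** *A quasi-local density $F$ is conserved if and only if, for every box $B$ and every $\varepsilon>0$, there are a finite linear combination $P$ of $1,w_0,w_0^3,F_0,F_1,\dots$ and a continuous function $K$ on $B$ such that*
$$|F-P-(E-1)K|\le\varepsilon\quad\text{on }B .$$
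*In that case, for every $\beta>\beta_0$ and every periodic state with $\|L\|\le1/\beta$,*
$$\langle F\rangle=F(\beta)+c_*\langle w_0-\beta\rangle+\sum_{j\ge0}c_j\langle I_j\rangle,\qquad|\langle I_j\rangle|\le\langle I_0\rangle, \tag{3.12}$$
*with the coefficients (3.1).*

*Proof.* The function $G_l-N^{-1}\sum_{n=1}^NE^nG_l$ is a total difference. So necessity follows from (3.11) with $P=F-G_l$, taking first $l$ and then $N$ large. Formula (3.12) follows from $\langle G_l\rangle\to0$. Conversely, let $w$ be periodic and choose a box containing $w$ and $Tw$. Since $\langle P\rangle$ is conserved, $\langle F\rangle$ changes by at most $2\varepsilon$. Hence $F$ is conserved by Proposition 1. ∎

With faster decay the series can be summed. Let $\mathsf T_j$ be the Chebyshev polynomials. Appendix B shows that
$$\langle F_j^\beta\rangle=-\frac1j\big\langle[\mathsf T_j(2\beta^2L^2-1)]_{00}\big\rangle,\qquad j\ge1. \tag{3.13}$$
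Two densities are called *equivalent* if their difference is null, and we read $\beta_0^{-2}$ as $\infty$ when $\beta_0=0$.

**Proposition 5.** *A rapid density $F$ is conserved if and only if*
$$F=\alpha_1w_0+\alpha_3w_0^3+\alpha_0\ln s_0+[f(L^2)]_{00}+(E-1)K \tag{3.14}$$
*with $f\in C^\infty([0,\beta_0^{-2}))$ and $K$ continuous on boxes. The constants $\alpha_i$ and the function $f$ are unique, and every choice of them occurs. Moreover:*

(i) *$F$ is equivalent to an exponential density if and only if $f$ is real analytic;*

(ii) *$F$ is equivalent to a density of range $l\ge1$ if and only if $f$ is a polynomial of degree less than $l$, that is, if and only if $F$ is equivalent to a combination of $1,w_0,w_0^3,F_0,\dots,F_{l-1}$.*

*Proof.* By Appendix A, $[f(L^2)]_{00}$ is rapid for smooth $f$ and exponential for analytic $f$. Its mean is conserved for polynomial $f$ by (3.13), and for all $f$ by uniform approximation. This proves that every density (3.14) is conserved and that every choice occurs. It also proves the "if" parts of (i) and (ii).

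Conversely, let $F$ be rapid and conserved, and fix $\beta$. The $c_j$ decay faster than any power. For periodic states with $\|L\|\le1/\beta$, (3.13) gives $|\langle F_k^\beta\rangle|\le1/k$ for $k\ge1$. By Proposition 2 we may therefore rearrange (3.12), and the coefficient of $\langle F_k^\beta\rangle$ is $O(\sum_{j>k}j^3|c_j|)$. By (3.13), $\langle F\rangle$ equals the mean of an expression (1.2) on these states. Its function $f_\beta$ on $[0,\beta^{-2}]$ has rapidly decaying Chebyshev coefficients, so it is smooth. If $F$ is exponential, these coefficients decay exponentially and $f_\beta$ is analytic. If $F$ has range $l$, then $c_j=0$ for $j>l$, and $f_\beta$ is a polynomial of degree less than $l$.

On a constant state $t\ge\beta$, $L$ is the Fourier multiplier $t^{-1}\cos\vartheta$. Thus
$$F(t)=\alpha_1t+\alpha_3t^3+\alpha_0\ln2t+h(t^{-2}),\qquad h(X)=\frac1\pi\int_0^X\frac{f_\beta(Y)\,dY}{\sqrt{Y(X-Y)}}. \tag{3.15}$$
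Since $h$ is bounded, the behaviour as $t\to\infty$ determines the $\alpha_i$. Abel's inversion formula
$$\int_0^Xf_\beta(Y)Y^{-1/2}dY=\int_0^Xh(Y)(X-Y)^{-1/2}dY$$
then determines $f_\beta$. So the $\alpha_i$ do not depend on $\beta$, and the $f_\beta$ are restrictions of one function $f$. The difference between $F$ and (1.2) is rapid and has zero mean on all periodic states. By Proposition 1 and (2.8) it is a total difference. ∎

We note three consequences. First, by (3.15), a rapid conserved density is determined up to total differences by its values on constant states. Secondly, by uniqueness, no non-zero combination of $w_0$ and $w_0^3$ is equivalent to a finite combination of the $F_j$. Thirdly, (2.8) applied to $F\circ T-F$ provides a flux for every rapid conserved density.

The change of background cannot be avoided. Take a smooth $f\ne0$ that vanishes on $[0,p^{-2}]$. The conserved density $[f(L^2)]_{00}$ is not null, but it vanishes whenever $\|L\|\le1/p$. In particular it vanishes on all states $w\ge p$, so all its coefficients (3.1) at $\beta=p$ are zero. On decaying states this density detects only solitons, and no expansion at the background $p$ can see it.

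### 3.5 Periodic coefficients

Let $F^{(n,m)}$ be quasi-local densities, periodic in $n$ and $m$, and put
$$\Phi_m(w)=\sum_n\big[F^{(n,m)}(E^nw)-F^{(n,m)}(p)\big].$$

**Proposition 6.** *We have $\Phi_{m+1}(Tw)=\Phi_m(w)$ for all $m$ and all states with $w-p$ finitely supported if and only if*
$$\Phi_m(w)=\Phi^p_F(w)+\alpha\sum_n(-1)^{n+m}(w_n^2-p^2)$$
*for a constant $\alpha$ and a conserved quasi-local density $F$.*

*Proof.* Sufficiency follows from (3.5). For necessity, expand $F^{(n,m)}$ in the characters $\xi^n\zeta^m$, where $\xi$ and $\zeta$ are roots of unity. Shifts in $n$ and $m$ preserve the hypothesis, so each component satisfies it separately. The component $(1,1)$ gives $F$. Consider another component $\xi^n\zeta^mG$.

Proposition 1 and (3.3) hold with weights $\xi^n$, with the same proofs. One replaces $\mathcal E$ by $\mathcal E_\xi=\sum_j\xi^{-j}E^{-j}\partial_j$ and takes periods divisible by the order of $\xi$. Hence, for every $\beta>\beta_0$, the sum $\Psi(w)=\sum_n\xi^n[G(E^nw)-G(\beta)]$ satisfies
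$$\zeta\,\Psi(Tw)=\Psi(w)\qquad(w-\beta\in\ell^1). \tag{3.16}$$
Put $\check v(\lambda)=\sum v_n\lambda^{-n}$. By (2.5), the linearization of $T$ at $\beta$ is $(E-\rho)(1-\rho E)^{-1}$, which multiplies $\check v$ by $\Lambda$.

The linear part of $\Psi$ is $\mathcal E_\xi G(\beta)\,\check v(\bar\xi)$, so (3.16) gives
$$\mathcal E_\xi G(\beta)\,\big(\zeta\Lambda(\bar\xi)-1\big)=0 .$$
If $\xi\ne\pm1$, then $\Lambda(\bar\xi)$ is an injective function of $\beta$, and $\mathcal E_\xi G(\beta)=0$ for all $\beta$ by continuity. If $\xi=\pm1$, then $\Lambda(\bar\xi)=\xi$, and the linear part vanishes unless $\xi=\zeta=-1$. In that case we remove it by subtracting a multiple $\alpha(\beta)w_0^2$ from $G$.

The quadratic part of $\Psi$ is $\int\Sigma(\lambda)\,\check v(\lambda)\,\check v(1/\xi\lambda)\,d\vartheta$, where $\Sigma$ is continuous and symmetric under $\lambda\mapsto1/\xi\lambda$. As there is no linear part, (3.16) at second order gives
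$$\Sigma(\lambda)\big(\zeta\Lambda(\lambda)-\Lambda(\xi\lambda)\big)=0 .$$
The rational function in brackets vanishes identically only for $\xi=\zeta=1$, as one sees at $\lambda=\rho$. Thus $\Sigma=0$.

The remainder estimate in (3.2), Proposition 3 and (3.16) now give $\Psi=0$ on $\beta$-resonant states. By (3.3), the weighted means of $G-G(\beta)$ vanish on periodic states with $\|L\|\le1/\beta$. Testing on $w_n=t+(-1)^n$ with $t$ large shows that $\alpha(\beta)$ is independent of $\beta$. So, after the subtraction, $\mathcal E_\xi G=0$, and the component contributes nothing further to $\Phi_m$. ∎

## 4 Conclusions

We have shown that the densities of [12], supplemented by $w$ and $w^3$, generate all quasi-local conserved densities of the lpKdV equation. Tails enlarge the polynomials in $L^2$ to analytic or smooth functions of $L^2$, or to their limits in the sense of Proposition 4, but they produce no independent family. The parameter $q$ enters the answer only through the domain $\Omega$. So a density conserved for one value of $q$ is conserved for every other value, on the common domain.

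Some locality assumption is necessary, since products of conserved quantities are conserved but are not additive over distant disturbances. The classification concerns real states in $\Omega$ and densities that depend on $u$ through its differences. It does not cover densities that involve $u$ itself or grow with $n$ or $m$, of which examples appear in [4,5].

The method needs a family of constant backgrounds, a way to splice states, and dispersion of solitonless data. It is natural to try it on the other equations of [2] and on the Toda problem of [11]. We have not done so here.

## Appendix A. Locality of functions of $L$

On $B(\beta,R)$ the operator $M=2\beta^2L^2-1$ has norm at most one, and its first and second partial derivatives are uniformly bounded in norm. Differentiate the recursion
$$\mathsf T_{k+1}(M)=2M\mathsf T_k(M)-\mathsf T_{k-1}(M).$$
The resulting inhomogeneous recursions are solved by convolution with the Chebyshev polynomials of the second kind, and $\|\mathsf U_l(M)\|\le l+1$. So the first derivatives of $\mathsf T_k(M)$ are $O(k^2)$ and the second derivatives are $O(k^4)$. The entry $[\mathsf T_k(M)]_{00}$ depends only on the $w_i$ with $|i|\le k+1$.

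Write $f(t)=\sum_kf_k\mathsf T_k(2\beta^2t-1)$ on $[0,\beta^{-2}]$. Any first or second derivative of $[f(L^2)]_{00}$ that involves $w_i$ is then bounded by
$$C\sum_{k\ge|i|-1}k^4|f_k| .$$
The $f_k$ decay faster than any power for smooth $f$, and exponentially for analytic $f$. The series and its derivatives converge uniformly on every box, so they are continuous there. Hence the density is rapid in the first case and exponential in the second.

The same argument applies to $L^{(0)}$. The function $f(t)=(1-\delta t)^{-1}$ is analytic and positive on $[0,\beta^{-2}]$. So (2.3) shows that $y_0$ is bounded above and below on each box, and that $y_0$, $d_0$ and $(Tw)_0$ are exponential.

## Appendix B. Proof of (3.13)

This is a form of the familiar Chebyshev trace identities for Jacobi matrices [18]; see [19] for related resolvent densities. Let $w$ be periodic, let $L_N$ be the compression of $L$ to $\{0,\dots,N-1\}$, and put
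$$\Delta_N=s_0\cdots s_{N-1}\det(1-\sqrt\tau L_N),\qquad\Delta_0=1 .$$
Then $\Delta_{n+1}=s_n\Delta_n-\tau\Delta_{n-1}$. So $\Delta_n/\Delta_{n-1}$ obeys the recursion for $\theta_n$ and equals $\theta_n+O(\tau^n)$. Since $(1+\lambda)(1-\sqrt\tau L_N)=1-2\sqrt\lambda\,\beta L_N+\lambda$, it follows that
$$\sum_{n=1}^N\ln\omega_n=\sum_{n=1}^N\ln x_n+\operatorname{tr}\ln\big(1-2\sqrt\lambda\,\beta L_N+\lambda\big)+O(1),$$
where each coefficient of the error is bounded in $N$. Now use
$$\ln(1-2\zeta t+\zeta^2)=-2\sum_{k\ge1}\frac{\mathsf T_k(t)}{k}\zeta^k,\qquad\mathsf T_{2j}(t)=\mathsf T_j(2t^2-1).$$
The diagonal entries of $\mathsf T_{2j}(\beta L_N)$ and $\mathsf T_{2j}(\beta L)$ agree at distance more than $j$ from the ends. Taking the coefficient of $\lambda^j$, dividing by $N$ and letting $N\to\infty$ gives (3.13).
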